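\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\stable}[1]{\mathsf{S}[#1]}
\newcommand{\sm}{\setminus}

\title{Stable Sets in Cap-Free Graphs with no Even Holes:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conforti, Gerards, and Pashkovich showed that in cap-free graphs with no even holes a maximum
weight stable set can be found in polynomial time, and that the stable set polytopes of these
graphs have compact extended formulations. We give a short proof of both results, and of their
extension to cap-free odd-signable graphs, that uses no earlier decomposition theorem.

The proof builds a tree decomposition in which every bag is a union of three cliques. Once clique
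cutsets, twins, and universal nodes are gone, it suffices to start with a shortest hole and keep
adding shortest paths.
\end{abstract}

\section{Introduction}\label{intro}
A \emph{hole} is a chordless cycle on at least four nodes. The \emph{stable set problem} asks for a
stable set of maximum weight in a node-weighted graph. As far as we know, its complexity on graphs
with no even holes is still open. Conforti, Gerards, and Pashkovich~\cite{CGP} settled the case in
which the graph is also \emph{cap-free}. This means that there is no hole $H$ with a node outside $H$
whose neighbors on $H$ are precisely the two ends of an edge.

\begin{theorem}[\cite{CGP}]\label{algtheorem}
There is a polynomial-time algorithm for the stable set problem on cap-free graphs with no even
holes.
\end{theorem}

Their second result concerns the \emph{stable set polytope}, whose vertices are the characteristic
vectors of the stable sets. An \emph{extended formulation} of a polytope is a linear system, possibly
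with additional variables, whose solution set projects onto the polytope. It is \emph{compact} if
its encoding length is polynomial in the number of original variables.

\begin{theorem}[\cite{CGP}]\label{compacttheorem}
For cap-free graphs with no even holes, the stable set polytope has a compact extended formulation.
\end{theorem}

A graph is \emph{odd-signable} if some edge set $\Sigma$ contains an odd number of edges of every
chordless cycle, triangles included. In a graph with no even holes we can take all edges for
$\Sigma$. Both theorems are proved in~\cite{CGP} for all cap-free odd-signable graphs, with a
formulation that can be constructed in polynomial time. We obtain them in that same generality, as
Theorems~\ref{alggen} and~\ref{compactgen}. Call a tree decomposition \emph{thin} if each of its
bags is a union of three cliques. Everything follows by standard arguments from the next result.

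\begin{theorem}\label{thintheorem}
Every cap-free odd-signable graph has a thin tree decomposition, and one can be found in polynomial
time.
\end{theorem}

The proof in~\cite{CGP} rests on two theorems of Conforti, Cornu\'ejols, Kapoor, and
Vu\v{s}kovi\'c: the amalgam decomposition of cap-free graphs~\cite{CAP}, and the construction of
triangle-free odd-signable graphs by ear additions~\cite{TFODD}. It then develops rooted graphs,
templates, and linearizations to carry the problem through these decompositions. Cameron, da Silva,
Huang, and Vu\v{s}kovi\'c~\cite{CSHV} found a shorter route for graphs with no hole of length four.
They reduce to the triangle-free case by clique cutsets, twins, and universal nodes, and deduce from
the ear theorem of~\cite{TFODD} that the treewidth is then at most~$5$. Martins and
Trotignon~\cite{MT} lowered that bound to~$4$, for a larger class, through a new decomposition
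theorem with ``daisies'' and three kinds of separators. Theorem~\ref{algtheorem} also follows from
the polynomial bound of Chudnovsky, Thomass\'e, Trotignon, and Vu\v{s}kovi\'c~\cite{CTTV} on the
number of minimal separators in graphs with no even holes and no pyramids, combined with the theory
of potential maximal cliques.

We keep the two-stage plan of~\cite{CSHV}. The idea of attaching ears along 3-node paths, with the
cube as the one exception, comes from~\cite{TFODD}. Our contribution is to replace the structure
theory behind each stage by a short direct argument. For the first stage we show that, after the
reductions, every edge lies on a hole, and that this excludes triangles. For the second we always
add a \emph{shortest} ear. Then no node that is still to be placed has two neighbors on the ear, and
each step can be analyzed inside a single hole and one further node. No blocks of decomposition or
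conditions on earlier ears have to be maintained. Apart from textbook facts, the only result we use
without proof is that of Whitesides~\cite{WHI}: in polynomial time one can find a clique cutset of a
graph or decide that there is none.

We do not attempt to match the $O(nm)$ running time of~\cite{CSHV}, or the exact descriptions of
the graph classes in~\cite{CSHV,TFODD,MT}. On the other hand, Theorem~\ref{thintheorem} bounds the
treewidth by $3\omega-1$, where $\omega$ is the clique number; the bounds stated in~\cite{CSHV}
and~\cite{MT} are $6\omega-1$ and $5\omega-1$.

\medskip\noindent
{\bf Notation.}
Let $G=(V,E)$ be a graph with $n\ge 1$ nodes. We identify paths and holes with their node sets. For
$X\subseteq V$, we write $G_X$ for the subgraph induced by $X$, $\stable{X}$ for the collection of
stable subsets of $X$, and $N(X)$ for the set of nodes outside $X$ with a neighbor in $X$. We call
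$X$ \emph{connected} if $G_X$ is connected or $X$ is empty. For a node $u$, let
$N[u]=N(u)\cup\{u\}$. A node $u$ is \emph{universal} if $N[u]=V$, and distinct nodes $u,v$ are
\emph{twins} if $N[u]=N[v]$. Cliques may be empty. A \emph{clique cutset} is a clique $K$ such that
$G-K$ has at least two components.

A \emph{theta} is an induced subgraph formed by three internally disjoint paths between two
nonadjacent nodes, such that any two of the paths form a hole. A \emph{hub} of a hole $H$ is a node
$y\notin H$ with at least two neighbors on $H$. These neighbors cut $H$ into edge-disjoint paths,
the \emph{sectors} of $y$. The \emph{cube} is the graph of the vertices and edges of $[0,1]^3$.

A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $B_t\subseteq V$ for each
$t\in T$, such that each edge of $G$ lies in a bag and the bags containing any given node form a
nonempty subtree. By the Helly property of subtrees, each clique then lies in a bag.

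\section{Finding stable sets along a tree decomposition}\label{decomposition}
Fix a tree decomposition of $G$. For an edge $tt'$ of $T$, we say that $S\in\stable{B_t}$ and
$S'\in\stable{B_{t'}}$ \emph{agree} if $S\cap B_{t'}=S'\cap B_t$.

\begin{fact}\label{glue}
If sets $S_t\in\stable{B_t}$ $(t\in T)$ agree along all edges of $T$, then their union $S$ is stable
and $S\cap B_t=S_t$ for all $t$.
\end{fact}
\begin{proof}
The equality holds because the bags containing a node form a subtree. Since each edge lies in a bag,
it follows that $S$ is stable.
\end{proof}

The next lemma is the usual dynamic program for bags of bounded stability number; see Dallard,
Milani\v{c}, and \v{S}torgel~\cite{DMS}.

\begin{lemma}\label{dp}
Given a thin tree decomposition, the stable set problem can be solved in polynomial time.
\end{lemma}
\begin{proof}
Let $w$ be the weighting, and choose a root of $T$. For $S\in\stable{B_t}$, let $f(t,S)$ be the
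largest weight of a stable set that meets $B_t$ in $S$ and lies in the union of the bags at or
below $t$. By Fact~\ref{glue},
\[
f(t,S)=w(S)+\sum_{t'\text{ child of }t}
\max\{f(t',S')-w(S\cap S')\,:\,S'\in\stable{B_{t'}}\text{ agrees with }S\}.
\]
Each bag has at most $(n+1)^3$ stable subsets. So we can compute all values from the leaves up, and
trace back an optimal set from the best value at the root.
\end{proof}

\noindent
{\bf Parity.}
From here to the end of Section~\ref{decomposition}, $G$ is cap-free and odd-signable. Induced
subgraphs inherit both properties. We use them only through the following well-known consequence.

\begin{fact}\label{parity}
The graph $G$ has no theta, and every hub of a hole has an odd number of neighbors on that hole.
\end{fact}
\begin{proof}
Suppose a family of chordless cycles uses each edge twice or not at all. Counting the edges in
$\Sigma$ shows that the family has an even number of members. This rules out the three holes of a
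theta. Now let $y$ be a hub of $H$ with $k$ neighbors on $H$. As $G$ is cap-free, each of the $k$
sectors forms a chordless cycle with $y$. Together with $H$, these cycles are such a family. So
$k+1$ is even.
\end{proof}

\noindent
{\bf Outline.}
Section~\ref{triangles} reduces Theorem~\ref{thintheorem} to triangle-free graphs. For those,
Section~\ref{attachments} describes how a connected set can attach to a hole, and
Section~\ref{fans} builds the decomposition.

\subsection{Removing the triangles}\label{triangles}

\begin{lemma}\label{threeorall}
If a node $v$ outside a hole $H$ is adjacent to both ends of an edge of $H$, then $v$ is adjacent
to all of $H$ or to exactly three nodes of $H$, which are consecutive.
\end{lemma}
\begin{proof}
Suppose $v$ is not adjacent to all of $H$. Then $H$ has consecutive nodes $a,b,c$ such that $v$ is
adjacent to $a$ and $b$, but not to $c$. The sector of $v$ containing $c$ runs from $b$ to a node
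$d$, and $d\ne a$ by Fact~\ref{parity}. This sector forms a hole with $v$. On that hole, $a$ is
adjacent to $v$ and $b$, and hence to a third node, which can only be $d$. So the neighbors of $v$
on $H$ are the consecutive nodes $d,a,b$.
\end{proof}

In the second outcome, replacing the middle one of the three nodes by $v$ gives another hole.

\begin{lemma}\label{commonclique}
If $uv$ is an edge of a hole $H$, then the common neighbors of $u$ and $v$ form a clique.
\end{lemma}
\begin{proof}
Suppose $a$ and $b$ are nonadjacent common neighbors. Neither is on $H$. If $a$ has exactly three
neighbors on $H$, we may assume that $u$ is the middle one. Replacing $u$ by $a$ lowers the number
of neighbors of $b$ on the hole by one, and not to zero. This contradicts Fact~\ref{parity}. So $a$,
and likewise $b$, is adjacent to all of $H$. But then, for consecutive nodes $p,q,r$ of $H$, the
node $q$ has four neighbors on the hole $apbr$, again contradicting Fact~\ref{parity}.
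\end{proof}

\begin{theorem}\label{notriangle}
If $G$ has no clique cutset, no universal node, and no twins, then $G$ has a hole and no triangle.
\end{theorem}
\begin{proof}
We first show that for every node $u$:
\begin{equation}\label{holeordom}
\text{if $v\in N(u)$, then $uv$ is an edge of a hole or $N[u]\subseteq N[v]$.}
\end{equation}
Call $x,y\in N(u)$ \emph{linked} if $x,u,y$ are consecutive on some hole. If $C$ is a component of
$G-N[u]$, then any two nonadjacent nodes of $N(C)$ are linked, by a shortest path through $C$. Such
a component exists as $u$ is not universal, and $N(C)$ is not a clique as it separates $C$ from $u$.
So there is a linked pair. In the graph on $N(u)$ whose edges are the linked pairs, let $L$ be a
component with at least two nodes. Let $K=N[u]\cap N(L)$, with neighborhoods taken in $G$. Note that
$u\in K$.

Let $v\in K\sm\{u\}$ be adjacent to $x\in L$, and let $y$ be linked to $x$ by a hole $H$. If $v$
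were not adjacent to $y$, then by Lemma~\ref{threeorall} we could replace $x$ by $v$ in $H$. This
would link $v$ to $y$, although $v\notin L$. So $v$ is adjacent to $y$. Following links, we see
that each node of $K$ is adjacent to all of $L$. Hence $K$ is a clique, by
Lemma~\ref{commonclique} applied to an edge $ux$ with $x\in L$.

Let $W$ be the union of $L$ and all components $C$ of $G-N[u]$ for which $N(C)$ meets $L$. If
$x\in N(C)\cap L$, then each other node of $N(C)$ is linked or adjacent to $x$, and so lies in
$L\cup K$. Therefore $N(W)\subseteq K$. Since $K$ is not a clique cutset, $V=W\cup K$, and thus
$N[u]=L\cup K$. The nodes in $L$ satisfy the first alternative of~(\ref{holeordom}), and those in
$K$ the second.

As $G$ has no twins, applying~(\ref{holeordom}) at both ends of an edge shows that every edge lies
on a hole. Suppose $G$ has a triangle, and take a hole through one of its edges. By
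Lemma~\ref{threeorall}, the third node $v$ of the triangle has three consecutive neighbors $p,q,r$
on that hole. Then $v$ and $q$ have the nonadjacent common neighbors $p$ and $r$. Since $vq$ also
lies on a hole, this contradicts Lemma~\ref{commonclique}.
\end{proof}

\subsection{Attaching to a hole}\label{attachments}
In this subsection $G$ is also triangle-free. So a hub $y$ has at least three neighbors on its hole,
no two of them adjacent, and each sector forms a hole with $y$. We call these the \emph{sector
holes}. Our main tool is the following lemma. That two hubs of a hole cannot be adjacent is also the
starting point of~\cite{MT}.

\begin{lemma}\label{hublemma}
If $y$ is a hub of a hole $H$, then no neighbor of $y$ outside $H$ has a neighbor on $H$.
\end{lemma}
\begin{proof}
Let $z\notin H$ be adjacent to $y$. By Fact~\ref{parity}, $z$ has an odd number of neighbors on each
sector hole, and so an even number on each sector. None of them is an end of a sector, as $G$ has no
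triangle. So $z$ has an even number of neighbors on $H$. By Fact~\ref{parity} that number is zero.
\end{proof}

Call a set $D$ \emph{light} for a hole $H$ if it is connected, is disjoint from $H$, and contains no
hub of $H$. Its \emph{attachments} are the nodes of $A(D)=N(D)\cap H$. Connected subsets of light
sets are light.

\begin{lemma}\label{interval}
Let $D$ be light for $H$.
\begin{enumerate}[(a)]
\itemsep 0mm
\item The set $A(D)$ is connected.
\item If $A(D)$ is a 3-node path $abc$, then $b$ is not adjacent to a hub of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, take a shortest path in $D$ that has neighbors in two components of $G_{A(D)}$. It
has two distinct ends, each with one neighbor on $H$, and its inner nodes have no neighbor on $H$.
So it forms a theta with $H$.

(b) A shortest $ac$-path with its inner nodes in $D$ forms a hole $H'$ with $H\sm\{b\}$, and $b$ is
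a hub of $H'$. Any hub of $H$ lies outside $H'$ and has a neighbor on $H'$. By
Lemma~\ref{hublemma}, it is not adjacent to $b$.
\end{proof}

For graphs with no even holes, only Case~1 of the next proof is needed.

\begin{lemma}\label{three}
Suppose $G$ has no clique cutset and is not the cube. If $D$ is light for $H$, then $|A(D)|\le 3$.
\end{lemma}
\begin{proof}
Suppose not, and let $D$ be an inclusion-wise minimal light set with at least four attachments. Call
$r\in D$ \emph{removable} if $D\sm\{r\}$ is connected. The leaves of any spanning tree of $G_D$ are
removable, so there are at least two removable nodes. By minimality, $|A(D)|=4$, and each removable
node $r$ has a neighbor $r'$ on $H$ that has no other neighbor in $D$.

\smallskip\noindent
\emph{Case 1: $H$ has at least five nodes.}
By Lemma~\ref{interval}(a), $A(D)$ is a path $abcd$. Let $r$ and $s$ be two removable nodes. The
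sets $A(D\sm\{r\})$ and $A(D\sm\{s\})$ are connected as well, so we may assume that $r'=a$ and
$s'=d$. Let $R$ be a chordless $rs$-path in $D$. Since $A(R)$ is connected, it contains $b$ and $c$.
Replacing $b$ and $c$ by $R$ turns $H$ into a hole of which $b$ and $c$ are adjacent hubs. This
contradicts Lemma~\ref{hublemma}.

\smallskip\noindent
\emph{Case 2: $H$ has four nodes.}
There are two removable nodes $r,s$ with $r',s'$ nonadjacent. This is clear if three nodes are
removable. If only two nodes $r,s$ are removable, then $G_D$ is an $rs$-path. Were $r'$ and $s'$
adjacent, the other two nodes of $H$ would be adjacent hubs of the hole $D\cup\{r',s'\}$.

So let $H=abcd$ with $r'=a$ and $s'=c$. By Lemma~\ref{interval}(a), no component of $G_D-\{r,s\}$
has both $b$ and $d$ as attachments. So $b$ and $d$ are attachments of different components $D_b$
and $D_d$. As $r$ and $s$ are removable, each has neighbors in both components. Take $rs$-paths
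$R_b$ through $D_b$ and $R_d$ through $D_d$. Lemma~\ref{interval}(a) gives $b\in A(R_b)$ and
$d\in A(R_d)$, so by minimality the cycle $R_b\cup R_d$ covers $D$. Hence all nodes of $D$ are
removable, $|D|=4$, and $W=H\cup D$ induces a cube.

Deleting two antipodal nodes from $W$ leaves a hole of length six, which we call a \emph{hexagon}.
Its two triples of alternate nodes are the neighborhoods in $W$ of the two deleted nodes. A hub of
the hexagon outside $W$ would be adjacent to one of these triples, and would form a theta with that
triple and a deleted node. As $G$ is not the cube, $G-W$ has a component $C$, and we have just seen
that $C$ is light for every hexagon. As $G$ has no clique cutset, $N(C)$ contains two nonadjacent
nodes. Some antipodal pair misses both, so they lie on a common hexagon. By
Lemma~\ref{interval}(a) and Case~1, the attachments of $C$ on this hexagon form a 3-node path. Its
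middle node is adjacent to a deleted node, contradicting Lemma~\ref{interval}(b).
\end{proof}

\subsection{Adding shortest paths---Proof of Theorem~\ref{algtheorem}}\label{fans}
Following~\cite{CGP}, a \emph{fan} $(P,y)$ consists of a chordless path $P=p_0\dots p_k$, here with
$k\ge 2$, and a node $y\notin P$ adjacent to $p_0$, to $p_k$, and possibly to other nodes of $P$.
Arranged in a path, the bags
\begin{equation}\label{fanbags}
B_i=\{p_{i-1},p_i\}\cup\{p_{i+1}\}\cup\{y,p_k\}\qquad(i=1,\dots,k-1)
\end{equation}
form a thin tree decomposition of the fan. Each subpath of $P$ with at most three nodes lies in one
of these bags, together with $y$ and $p_k$.

\begin{theorem}\label{trianglefree}
If $G$ has a hole, has no triangle and no clique cutset, and is not the cube, then a thin tree
decomposition of $G$ can be found in polynomial time.
\end{theorem}
\begin{proof}
We grow a set $F\subseteq V$ that contains a hole, together with a thin tree decomposition of $G_F$,
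such that:
\begin{equation}\label{invariant}
\text{for each component $D$ of $G-F$, the set $N(D)$ induces a 3-node path and lies in a bag.}
\end{equation}
Such a set $N(D)$ is never a clique, for it would then separate $D$ from the rest of $F$. So it
induces a 3-node path as soon as it is connected and has at most three nodes.

\smallskip\noindent
\emph{Start.}
Let $F$ be a shortest cycle of $G$. It is a hole, and it has no hub, because a sector hole would be
shorter. View $F$ as a fan and take the bags~(\ref{fanbags}). Any three consecutive nodes of $F$ lie
in a bag, so~(\ref{invariant}) follows from Lemmas~\ref{interval}(a) and~\ref{three}.

\smallskip\noindent
\emph{Step.}
Let $D$ be a component of $G-F$, and let $xyz$ be the path induced by $N(D)$. Let $P$ be a shortest
$xz$-path with its inner nodes in $D$. Add $P$ to $F$, add the bags~(\ref{fanbags}) of the fan
$(P,y)$, and join the first of them to an old bag containing $x,y,z$. The new nodes have no old
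neighbors other than $x,y,z$, so this is again a thin tree decomposition. We have to
check~(\ref{invariant}) for each component $C$ of $G_{D\sm P}$. Note that
$N(C)\subseteq P\cup\{y\}$.

The graph $G-\{x,y,z\}$ has a component other than $D$. The neighborhood of that component is not a
clique, so it contains $x$ and $z$. A shortest $xz$-path through that component forms a hole $H$
with $P$, and $y$ is a hub of $H$. A hub of $H$ in $C$ would have three pairwise nonadjacent
neighbors on $P$, and would therefore give a shorter $xz$-path through $D$. So $C$ is light for $H$.
By Lemmas~\ref{interval}(a) and~\ref{three}, the set $A=N(C)\sm\{y\}$ is a subpath of $P$ with at
most three nodes. It is nonempty, as $N(C)$ is not a clique. Thus $N(C)$ lies in a bag, and we are
done if $y\notin N(C)$.

Suppose $y\in N(C)$. By Lemma~\ref{hublemma}, a node of $C$ adjacent to $y$ has no neighbor on $H$.
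So $C$ is light for every sector hole of $y$ too. Applying Lemma~\ref{interval}(a) to a sector hole
that meets $A$ shows that $y$ has a neighbor in $A$. Hence $N(C)$ is connected. If $A$ were a 3-node
path $abc$, then $b$ would not be adjacent to $y$, by Lemma~\ref{interval}(b). Then $a,b,c,y$ would
be four attachments of $C$ on one sector hole, contradicting Lemma~\ref{three}. So $|N(C)|\le 3$,
and~(\ref{invariant}) holds.

\smallskip
Each step enlarges $F$, so after at most $n$ steps $F=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thintheorem}]
We proceed recursively, using the first of the following rules that applies.
\begin{enumerate}[(i)]
\itemsep 0mm
\item If $G$ has one node, take a single bag. If $G$ is the cube, let $e_1,\dots,e_4$ be four
parallel edges in cyclic order, and take the bags $e_1\cup e_2\cup e_3$ and $e_1\cup e_3\cup e_4$.
\item If $v$ is universal, decompose $G-v$ and add $v$ to all bags.
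\item If $u$ and $v$ are twins, decompose $G-v$ and add $v$ to all bags containing $u$.
\item If $K$ is a clique cutset, let $C$ be a component of $G-K$. Decompose $G_{C\cup K}$ and $G-C$,
choose in each decomposition a bag containing $K$, and join these two bags.
\item Otherwise, apply Theorems~\ref{notriangle} and~\ref{trianglefree}.
\end{enumerate}
In (ii) and (iii), the node $v$ extends one of the three cliques of each bag it enters. So every
rule yields a thin tree decomposition.

Each rule takes polynomial time apart from its recursive calls; for (iv) we use~\cite{WHI}. In (iv),
each pair of nonadjacent nodes survives in at most one of the two parts, and some such pair survives
in neither. So the recursion branches fewer than $n^2$ times. Its depth is at most $n$, so the total
time is polynomial.
\end{proof}

Theorem~\ref{thintheorem} and Lemma~\ref{dp} give the following result, which contains
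Theorem~\ref{algtheorem}.

\begin{theorem}\label{alggen}
A maximum weight stable set of a cap-free odd-signable graph can be found in polynomial time.
\end{theorem}

\section{The stable set polytope}\label{polytopes}

\subsection{A formulation from a tree decomposition}
We use the standard system of locally consistent distributions on the bags; see Wainwright and
Jordan~\cite{WJ} and Kolman and Kouteck\'y~\cite{KK}. Its extra variables play the role of the
``records'' in~\cite{CGP}. Given a tree decomposition of a graph $G$, take a variable
$\lambda_{t,S}\ge 0$ for each $t\in T$ and $S\in\stable{B_t}$, and impose:
\begin{align}
\sum_{S}\lambda_{t,S}&=1
  &&(t\in T),\label{lp1}\\
\sum_{S\,:\,S\cap B_{t'}=R}\lambda_{t,S}&=\sum_{S'\,:\,S'\cap B_t=R}\lambda_{t',S'}
  &&(tt'\text{ an edge of }T,\ R\in\stable{B_t\cap B_{t'}}),\label{lp2}\\
\sum_{S\,:\,v\in S}\lambda_{t,S}&=x_v
  &&(t\in T,\ v\in B_t).\label{lp3}
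\end{align}

\begin{lemma}\label{formulation}
The system (\ref{lp1})--(\ref{lp3}) with $\lambda\ge 0$ is an extended formulation of the stable set
polytope of $G$.
\end{lemma}
\begin{proof}
The characteristic vector of a stable set $I$ extends to a solution: put $\lambda_{t,S}=1$ if
$S=I\cap B_t$, and $\lambda_{t,S}=0$ otherwise. By convexity, every point of the polytope extends to
a solution.

Conversely, let $(x,\lambda)$ be a solution. Choose a root of $T$, and draw random sets
$S_t\in\stable{B_t}$ from the root down. At the root $t$, draw $S$ with probability $\lambda_{t,S}$.
At a child $t'$ of any $t$, draw one of the sets $S'$ that agree with $S_t$, with probability
proportional to $\lambda_{t',S'}$. By~(\ref{lp2}) and induction, this is well defined and
$\Pr[S_t=S]=\lambda_{t,S}$ for all $t$ and $S$. By Fact~\ref{glue} and~(\ref{lp3}), the union of the
sets $S_t$ is a random stable set that contains each node $v$ with probability $x_v$. So $x$ is a
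convex combination of characteristic vectors of stable sets.
\end{proof}

\subsection{Proof of Theorem~\ref{compacttheorem}}
Theorem~\ref{compacttheorem} is a special case of our last result.

\begin{theorem}\label{compactgen}
For a cap-free odd-signable graph with $n$ nodes, one can construct in polynomial time an extended
formulation of the stable set polytope with $O(n^4)$ variables and constraints, and with all
coefficients in $\{0,1,-1\}$.
\end{theorem}
\begin{proof}
Take the thin tree decomposition of Theorem~\ref{thintheorem} and choose a root. As long as some bag
is contained in its parent, merge it into the parent. After that, each bag other than the root is
the highest bag containing some node, so at most $n+1$ bags remain. Each has at most $(n+1)^3$
stable subsets. Now apply Lemma~\ref{formulation}.
\end{proof}

\end{document}
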